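\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}

\title{MRD-codes with maximum idealisers\\ in large prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\F_q$-linear MRD-codes of $\F_q^{n\times n}$ whose two idealisers are
isomorphic to $\F_{q^n}$ were classified in \cite{CMPZ} for $n\le 9$. Such a
code is equivalent to one spanned by monomials $x^{q^i}$, and for larger $n$
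the known results need the exponents $i$ to be small with respect to $n$. We
classify these codes, in every dimension and with no assumption on the
exponents, when $n$ is a large prime and $q$ is large with respect to $n$.
They are exactly the generalized Gabidulin codes. Equivalently, the only Moore
exponent sets for these parameters are the arithmetic progressions modulo $n$.
\end{abstract}

\section{Introduction and preliminary results}

Every $\F_q$-linear endomorphism of $\F_{q^n}$ is given by exactly one
$q$-polynomial $\sum_{i\in\Z_n}a_ix^{q^i}$ with coefficients in $\F_{q^n}$.
These polynomials form an algebra $\cL_{n,q}\cong\F_q^{n\times n}$. By a
\emph{code} we mean a nonzero $\F_q$-subspace $\cC$ of $\cL_{n,q}$. Its
\emph{minimum distance} $d$ is the least rank of a nonzero element. Delsarte
\cite{Delsarte} showed that $|\cC|\le q^{n(n-d+1)}$, and the codes attaining
this bound are the \emph{MRD-codes}. Two codes are \emph{equivalent} if one is
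obtained from the other by a field automorphism and by composing on both sides
with invertible elements of $\cL_{n,q}$.

The \emph{left} and \emph{right idealisers} of $\cC$ are
\[
\{g\in\cL_{n,q}: g\circ\cC\subseteq\cC\}
\quad\text{and}\quad
\{g\in\cL_{n,q}: \cC\circ g\subseteq\cC\}.
\]
For an MRD-code with $d>1$ they are fields \cite{LTZ}, and their degrees over
$\F_q$ divide $n$. We say that $\cC$ has \emph{maximum idealisers} if both are
isomorphic to $\F_{q^n}$. For $I\subseteq\Z_n$ put
\[
\cC_I=\langle x^{q^i}: i\in I\rangle_{\F_{q^n}} .
\]
Following \cite{BZ}, $I$ is a \emph{Moore exponent set} for $q$ and $n$ if
$\cC_I$ is an MRD-code. Up to equivalence, the known MRD-codes with maximum
idealisers are of two kinds.
\begin{enumerate}
\item The generalized Gabidulin codes \cite{Delsarte,Gabidulin,KG}. These are
the codes $\cC_I$ where $I$ is an arithmetic progression with difference
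coprime to $n$.
\item The codes $\cC_{\{0,1,3\}}$ and their Delsarte duals, for $n=7$ and $q$
odd, and for $n=8$ and $q\equiv1\pmod 3$. They were found by Csajb\'ok,
Marino, Polverino and Zhou \cite{CMPZ}.
\end{enumerate}
The problem of deciding whether there are others has been studied in two
ranges.
\begin{enumerate}
\item For $n\le9$ the codes were classified in \cite{CMPZ}.
\item Bartoli and Zhou \cite{BZ} proved that a set of integers which is not an
arithmetic progression is not a Moore exponent set if $q>5$ and $n$ is large
in terms of that set. Extensions to codes spanned by other polynomials of
small degree are given in \cite{BZZ}.
\end{enumerate}
The method of \cite{BZ} does not apply when the exponents are spread over
$\Z_n$. We obtain the following result, which has no restriction on the size
or the shape of $I$.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let
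$n\ge n_0$ be a prime, let $q\ge 2^{3n^2}$ be a prime power, and let
$\emptyset\ne I\subsetneq\Z_n$. Then $\cC_I$ is an MRD-code if and only if $I$
is an arithmetic progression in $\Z_n$. Hence every MRD-code of $\cL_{n,q}$
with maximum idealisers is equivalent to a generalized Gabidulin code.
\end{theorem}

Since $n$ is prime, it follows that every other MRD-code of $\cL_{n,q}$ with
$d>1$ has an idealiser equal to $\F_q$.

We start from the approach used by Marino, Montanucci and Zullo \cite{MMZ} for
a trinomial over $\F_{q^6}$. They pass to the Delsarte dual and express the
existence of a codeword with large kernel by a system of equations. Then they
treat the Frobenius conjugates of the unknowns as independent variables, and
use resultants to rule out solutions. We use the same relaxation in the
opposite direction. We show that the relaxed system has an irreducible
component which is fixed both by the cyclic shift of the variables and by the
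Frobenius map. Such a component contains solutions of the original system.

The relaxed system describes orthogonal representations of a graph. Our
Lemma~\ref{lem:irr} adapts the reordering argument of Lov\'asz, Saks and
Schrijver \cite{LSS}, and the notion of stress is borrowed from rigidity
theory. The use of point counts together with the cyclic action on components
in prime degree goes back to Menichetti's work on semifields \cite{Men}; see
\cite{NZ} for counterexamples to the classification asserted there.

\section{The Delsarte dual and the relaxed system}

The following facts are proved in \cite{CMPZ} and \cite{Delsarte},
respectively.

\begin{result}\label{res:mono}
Every MRD-code of $\cL_{n,q}$ with maximum idealisers is equivalent to some
$\cC_I$.
\end{result}

\begin{result}\label{res:dual}
A code $\cC\ne\cL_{n,q}$ is an MRD-code if and only if its Delsarte dual is.
\end{result}

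Here the dual is taken with respect to the form
$\mathrm{Tr}_{q^n/q}(\sum_i a_ib_i)$ on the coefficients, so the dual of
$\cC_I$ is $\cC_{\Z_n\sm I}$. For $n$ prime, the complement of a progression
is a progression, and so is every set with at most two elements. Progressions
give generalized Gabidulin codes. Hence it is enough to show that $\cC_I$ is
not an MRD-code under the following assumptions, which we keep from now on:
\[
n\ge53\text{ is prime},\qquad 3\le k:=|I|<n/2,\qquad
I\text{ is not a progression}.
\]

The code $\cC_I$ fails to be MRD exactly when a nonzero codeword vanishes on
$k$ elements $\alpha_1,\dots,\alpha_k$ which are independent over $\F_q$. This
means that the matrix $(\alpha_h^{q^i})_{h\le k,\,i\in I}$ is singular, that
is,
\begin{equation}\label{eq:orig}
\beta_1\alpha_1^{q^i}+\dots+\beta_k\alpha_k^{q^i}=0\qquad(i\in I)
\end{equation}
for some nonzero $(\beta_1,\dots,\beta_k)\in\F_{q^n}^k$. Put
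$\mathbf a_x=(\alpha_h^{q^x})_h$ and $\mathbf b_s=(\beta_h^{q^s})_h$. The
conjugates of \eqref{eq:orig} are
\begin{equation}\label{eq:sigma}
\mathbf a_x\cdot\mathbf b_s=0\qquad(x,s\in\Z_n,\ x-s\in I).
\end{equation}
We regard \eqref{eq:sigma} as a system in $2n$ unrelated vectors of $\K^k$,
where $\K$ is the algebraic closure of $\F_q$. Its solution set is preserved
by the shift $\tau$, which increases all indices by one, and by the map $\phi$
which raises all coordinates to the $q$-th power.

\begin{proposition}\label{prop:LW}
Suppose that the solution set of \eqref{eq:sigma} has an irreducible component
$Z$ fixed by $\tau$ and $\phi$. Suppose also that at some point of $Z$ we have
$\mathbf b_0\ne0$ and the vectors $\mathbf a_x$ span $\K^k$. If
$q\ge2^{3n^2}$, then $\cC_I$ is not an MRD-code.
\end{proposition}

\begin{proof}
Take a basis $\xi_1,\dots,\xi_n$ of $\F_{q^n}$ over $\F_q$ and make the
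invertible substitution $\mathbf a_x=\sum_l\xi_l^{q^x}\mathbf A_l$,
$\mathbf b_s=\sum_l\xi_l^{q^s}\mathbf B_l$. Raising the new coordinates to the
$q$-th power is the map $\tau\phi$. So in these coordinates $Z$ is an
absolutely irreducible variety defined over $\F_q$. It has dimension
$r\le n^2$ and, by B\'ezout's inequality, degree
$\delta\le2^{nk}\le2^{n^2/2}$. Since $q>2(r+1)\delta^2$,
\cite[Theorem 7.1]{CM} gives
\[
|Z(\F_q)|\ge q^r-\delta^2q^{r-1/2}-5\delta^{13/3}q^{r-1}>(k+1)\delta q^{r-1}.
\]
Let $g$ be a product of a coordinate of $\mathbf b_0$ and a maximal minor of
$(\mathbf a_x)_x$ which does not vanish on $Z$. The variety $Z\cap\{g=0\}$ has
dimension at most $r-1$ and degree at most $(k+1)\delta$, so it has at most
$(k+1)\delta q^{r-1}$ points with coordinates in $\F_q$. Hence $g\ne0$ at some
point of $Z(\F_q)$. This point is a solution of \eqref{eq:orig} over
$\F_{q^n}$ in which the $\alpha_h$ are independent over $\F_q$ and the
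$\beta_h$ are not all zero.
\end{proof}

\section{The graph of the relaxed system}

We need the theorems of Cauchy--Davenport and Vosper \cite{Vosper}, of Pollard
\cite{Pollard}, and of Hamidoune, Serra and Z\'emor \cite{HSZ}.

\begin{result}\label{res:add}
Let $A,B$ be nonempty subsets of $\Z_n$, where $n\ge53$ is prime.
\begin{enumerate}[(a)]
\item $|A+B|\ge\min\{n,|A|+|B|-1\}$. If $|A|,|B|\ge2$ and
$|A+B|=|A|+|B|-1\le n-2$, then $A$ and $B$ are progressions with the same
difference.
\item Let $r(x)$ be the number of pairs in $A\times B$ with sum $x$. For every
integer $m$ with $1\le m\le\min\{|A|,|B|\}$,
\[\sum_x\min\{m,r(x)\}\ge m\min\{n,|A|+|B|-m\}.\]
\item If $|A|\ge4$, $|B|\ge5$ and $|A+B|\le\min\{|A|+|B|+1,\,n-5\}$, then $A$
and $B$ lie in progressions with the same difference having $|A|+2$ and
$|B|+2$ terms.
\end{enumerate}
\end{result}

Let $G$ be the bipartite graph whose vertex set $V$ consists of $n$
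\emph{points} and $n$ \emph{blocks}, both labelled by $\Z_n$, the point $x$
being adjacent to the block $s$ when $x-s\in I$. It is connected and
$k$-regular, and distinct vertices have distinct neighbourhoods. Translations
are automorphisms of $G$. So are the \emph{polarities} $\iota_c$, which
exchange points and blocks and replace the label $y$ by $c-y$.

We identify $H\subseteq V$ with the subgraph it induces. We write $e(H)$ for
its number of edges, $N(H)$ for its set of neighbours and
$N[H]=H\cup N(H)$. The set of vertices of $H$ with a neighbour outside $H$ is
$\partial H$. A \emph{biclique} is the union of a nonempty set of points and a
nonempty set of blocks, its \emph{sides}, which are completely joined. Its
\emph{order} is its number of vertices. Result~\ref{res:add}(a) gives the
following.
\begin{enumerate}[(G1)]
\item If $A$ is a nonempty set of points, or of blocks, then
$|N(A)|\ge\min\{n,|A|+k-1\}$. If $|A|\ge2$, then
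$|N(A)|\ge\min\{n-1,|A|+k\}$.
\item A biclique has order at most $k+1$, and at most $k$ if both sides have
at least two vertices.
\end{enumerate}

\subsection{Proper subgraphs}

A \emph{realisation} of $H$ assigns to each $v\in H$ a nonzero vector
$u_v\in\K^k$, taken up to scalars, so that $u_v\cdot u_w=0$ for adjacent
$v,w\in H$. It is \emph{regular} if every set of at most $k-1$ vertices of $H$
with a common neighbour in $G$ receives independent vectors. Let $X(H)$ be the
variety of realisations and $Y(H)$ the open subset of regular ones. Thus
$X(V)$ describes the solutions of \eqref{eq:sigma} in nonzero vectors. All
maps between these varieties will be restrictions.

\begin{lemma}\label{lem:irr}
Let $H\subsetneq V$. Then $Y(H)$ is nonempty and irreducible. For each
$v\in\partial H$ it is a dense open subset of a projective bundle over
$Y(H\sm\{v\})$.
\end{lemma}

\begin{proof}
We use induction on $|H|$, the empty set being trivial. For $v\in\partial H$,
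let $X_v$ be the set of realisations of $H$ which are regular on $H\sm\{v\}$.
The vertex $v$ has at most $k-1$ neighbours in $H$, and their vectors are
independent on $X_v$. So $X_v$ is a projective bundle over $Y(H\sm\{v\})$. It
is a nonempty irreducible open subset of $X(H)$ containing $Y(H)$. It remains
to show that $Y(H)\ne\emptyset$.

Let $P$ and $S$ be the sets of points and of blocks of $H\sm\partial H$, and
let $\partial H$ have $a$ points and $b$ blocks. Then
\begin{equation}\label{eq:int}
|N(P)|\le|S|+b,\qquad |N(S)|\le|P|+a .
\end{equation}

First we show that all the $X_v$ have the same closure. For distinct
$v,w\in\partial H$, let $X_{vw}$ be the set of realisations which are regular
on $H\sm\{v,w\}$. It contains $X_v$ and $X_w$, so these have the same closure
if $X_{vw}$ is irreducible. This holds when $v$ and $w$ are not adjacent,
because $X_{vw}$ is then a fibre product of two projective bundles. So we are
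done unless $\partial H$ is a biclique.

In that case $a+b\le k$, by (G2) and because each vertex of $\partial H$ has a
neighbour outside $H$. Moreover both right-hand sides in \eqref{eq:int} are
less than $n$. If $P\ne\emptyset$, then (G1) gives $|P|+k-1\le|S|+b$, so
$S\neq\emptyset$, and symmetrically. Adding the two inequalities we would get
$2k-2\le k$, which is false. Hence $H=\partial H$. Let $v$ be a point and $w$
a block of $H$. Over an element of $Y(H\sm\{v,w\})$, the vectors $u_v$ and
$u_w$ range over spaces of dimensions $k-b+1$ and $k-a+1$. On these spaces the
dot product has rank at least $k-a-b+2\ge2$. Thus the proper map
$X_{vw}\to Y(H\sm\{v,w\})$ has irreducible fibres of constant dimension, and
$X_{vw}$ is irreducible.

Now let $M\subseteq H$ consist of at most $k-1$ vertices with a common
neighbour. We show that their vectors are independent at a general element of
the common closure. This is clear if some $v\in\partial H$ is not in $M$. So
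let $\partial H\subseteq M$, where we may assume that $M$ consists of points.
Then $b=0$, $1\le a\le k-1$ and $|S|<n$. If $S\ne\emptyset$, then
$P\ne\emptyset$ by \eqref{eq:int}, and
\[|N(S)|\le|P|+k-1\le|N(P)|\le|S|,\]
against (G1). So $H$ has no blocks, there are no equations, and the claim is
obvious.
\end{proof}

\begin{corollary}\label{cor:tower}
Let $H'\subseteq H\subsetneq V$, and suppose that every vertex of $H\sm H'$ is
joined to $V\sm H$ by a path avoiding $H'$. Then $Y(H)\to Y(H')$ is dominant.
Its nonempty geometric fibres are irreducible and smooth, with tangent spaces
given by the linearised equations.
\end{corollary}

\begin{proof}
If $H\ne H'$, there is a vertex in $\partial H\sm H'$. Remove it, apply
Lemma~\ref{lem:irr}, and repeat. At each step the equations involving the
removed vector are linear in it and independent.
\end{proof}

\subsection{Rigid subgraphs}

Two nonempty connected sets $\Theta,O\subseteq V$ are \emph{apart} if
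$O\cap N[\Theta]=\emptyset$. In this case $F=F(\Theta,O)$ denotes the
connected component of $V\sm N[\Theta]$ containing $O$.

An \emph{ear} of $\Theta$ is an edge $vz$ such that $v\in\Theta$,
$z\notin\Theta$, $N(z)\cap\Theta=\{v\}$, and $\Theta\sm\{v\}$ is connected.
Its \emph{weight} is the largest order of a biclique which contains $v$ and
$z$ and avoids $(\Theta\sm\{v\})\cup F$. With respect to $O$, we call $\Theta$
\begin{itemize}
\item \emph{rigid} if it has an ear of weight at most $k-1$;
\item \emph{strongly rigid} if it has an ear of weight at most $k-2$, or an
ear $vz$ of weight $k-1$ such that $\Theta\sm\{v\}$ contains a rigid set.
\end{itemize}
If the ear $vz$ has weight at most $k-1$, then $v$ has at least two neighbours
in $\Theta$ and $z$ has at least two in $F$, as one sees from the stars
centred at $v$ and $z$. For such an ear put
\[M=(N(v)\cup N(z))\sm(\Theta\cup F\cup\{z\}).\]
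Given a realisation of a set containing $M$, let
\[
K_v=\langle u_w:w\in M\cap N(v)\rangle^\perp,\qquad
K_z=\langle u_w:w\in M\cap N(z)\rangle^\perp .
\]

\begin{lemma}\label{lem:rank}
Let $vz$ be an ear of weight $\omega\le k-1$, and let
$M\subseteq H\subsetneq V$. At a general element of $Y(H)$, the dot product
has rank at least $k+2-\omega$ on $K_v\times K_z$.
\end{lemma}

\begin{proof}
We first show that $V_0=V\sm(N(v)\cup N(z))$ is connected. It has $2(n-k)$
vertices, none of them isolated. If it is not connected, take a component with
at most $n-k$ vertices, and let $A$ and $B$ be its colour classes, with
$|A|\le|B|$. By symmetry we may assume that $B$ has the colour of $v$. Then
$N(B\cup\{v\})\subseteq A\cup N(v)$ has at most $|A|+k\le n-2$ elements,
against (G1).

A neighbour of $v$ in $\Theta$ has a neighbour outside $N(z)$, which lies in
$V_0$. Hence $V\sm M$ is connected, and $Y(H)\to Y(M)$ is dominant by
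Corollary~\ref{cor:tower}. So it suffices to find one element of $Y(M)$ with
the stated rank.

Let $M$ have $a$ points and $b$ blocks, so that $a,b\le k-3$. At an element of
$Y(M)$, let $\Gamma$ be the $a\times b$ matrix of dot products between them.
The rank on $K_v\times K_z$ equals $k-a-b+\operatorname{rk}\Gamma$. By
K\"onig's theorem, there is a matrix $\Gamma$ with zeros at all adjacent pairs
and with rank $a+b-(\omega-2)$. Give the points the first $a$ standard basis
vectors. Give the blocks the columns of $\Gamma$, extended by $k-a$
coordinates so as to be independent. This is possible since
$b-\operatorname{rk}\Gamma\le k-a$. The resulting realisation is regular and
gives rank $k+2-\omega$.
\end{proof}

Fix vectors representing a regular realisation of a set containing
$N[\Theta]$. A \emph{stress} on $\Theta$ is a family of scalars $\sigma_e$,
indexed by the edges meeting $\Theta$, such that
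\[\sum_{y\in N(w)}\sigma_{wy}u_y=0\qquad\text{for all }w\in\Theta .\]
Thus stresses are the linear relations among the differentials of the
corresponding equations with respect to the vectors $u_w$, $w\in\Theta$. The
$k$ vectors $u_y$, $y\in N(w)$, lie in a hyperplane, and any $k-1$ of them are
independent. So they satisfy a unique relation up to scalars, and it has no
zero coefficient. It follows that a nonzero stress on a connected set is
unique up to scalars and is nonzero on every edge.

\begin{lemma}\label{lem:rigid}
Let $\Theta$ and $O$ be apart, and let $F=F(\Theta,O)$.
\begin{enumerate}[(a)]
\item If $\Theta$ is rigid, then a general element of $Y(V\sm F)$ has no
nonzero stress on $\Theta$, and $Y(V\sm O)\to Y(V\sm(O\cup\Theta))$ is
dominant.
\item If $\Theta$ is strongly rigid, then the generic fibre of
$Y(V\sm F)\to Y(V\sm(F\cup\Theta))$ is nonempty and geometrically irreducible.
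\end{enumerate}
\end{lemma}

\begin{proof}
Let $vz$ be an ear as in the relevant definition.

(a) Having a nonzero stress is a closed condition. Suppose that it holds on
all of $Y(V\sm F)$. Take a general element, and let $u_z$ vary in
$K_z\cap u_v^\perp$ while the other vectors stay fixed. For general $u_z$ we
remain in $Y(V\sm F)$. The stress restricts to a stress on the connected set
$\Theta\sm\{v\}$, whose equations do not involve $u_z$. So the vector
\[\xi=\sum_{y\in N(v)\cap\Theta}\sigma_{vy}u_y\]
is fixed up to scalars. The equation at $v$ gives
$u_z\in\langle\xi\rangle+K_v^\perp$. Hence the image of $K_z$ in
$\K^k/K_v^\perp$ has dimension at most $2$, against Lemma~\ref{lem:rank}.

By Corollary~\ref{cor:tower}, $Y(V\sm O)\to Y(V\sm F)$ is dominant. So a
general element of $Y(V\sm O)$ has no nonzero stress on $\Theta$ either. By
the Jacobian criterion, the map forgetting $\Theta$ is smooth at such an
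element, and hence it is dominant.

(b) The fibre is nonempty by (a), applied with $F$ in place of $O$. Put
$H=V\sm(F\cup\Theta\cup\{z\})$, and let $E$ be the geometric generic fibre of
$Y(H\cup\Theta)\to Y(H)$. It is smooth and irreducible by
Corollary~\ref{cor:tower}. The spaces $K_v$ and $K_z$ are constant on $E$. By
regularity $u_v$ induces a nonzero linear form on $K_z$, so we get a morphism
$\psi:E\to\mathbb P(K_z^*)$.

We claim that $\dim\psi(E)\ge2$. Work at a general element of $E$, and
consider the linearised equations. A variation $\dot u_v\in K_v$ extends to a
tangent vector if and only if
\[\dot u_v\cdot\sum_{y\in N(v)\cap\Theta}\sigma_{vy}u_y=0\]
for every stress $\sigma$ on $\Theta\sm\{v\}$. This is at most one linear
condition. It is no condition if $\Theta\sm\{v\}$ contains a rigid set
$\Theta_0$. Indeed, $Y(V\sm F)$ dominates both $Y(H\cup\Theta)$ and
$Y(V\sm F(\Theta_0,O))$, so by (a) there is no nonzero stress on $\Theta_0$,
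and hence none on $\Theta\sm\{v\}$. In both cases of the definition,
Lemma~\ref{lem:rank} shows that the variations which extend induce a space of
dimension at least $3$ of linear forms on $K_z$. This proves the claim.

By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, which holds in every
characteristic, the preimage under $\psi$ of the generic hyperplane is
geometrically irreducible. This preimage is defined by $u_v\cdot u_z=0$, with
$u_z$ generic in $K_z$. The geometric generic fibre in the statement is an
open subset of it.
\end{proof}

\subsection{An invariant component}

Consider the following property of $I$.
\begin{itemize}
\item[$(*)$] There are connected sets $\Theta,\Theta'$ and more than
$2^{e(\Theta)+e(\Theta')}$ elements $j\in\Z_n$ such that $\Theta$ and
$\Theta'+j$ are apart, $\Theta$ is strongly rigid with respect to $\Theta'+j$,
and $\Theta'+j$ is rigid with respect to $\Theta$.
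\end{itemize}

\begin{proposition}\label{prop:star}
If $(*)$ holds and $q\ge2^{3n^2}$, then $\cC_I$ is not an MRD-code.
\end{proposition}

\begin{proof}
Fix $j$ as in $(*)$, and put $O=\Theta'+j$ and $F=F(\Theta,O)$. Let
\[H_1=V\sm\Theta,\qquad H_2=H_1\sm O,\qquad H_3=H_1\sm F .\]
The map $Y(H_1)\to Y(H_2)$ is dominant because $O$ is rigid, and
$Y(H_2)\to Y(H_3)$ is dominant by Corollary~\ref{cor:tower}. No edge joins
$\Theta$ to $F$. Hence, for $i=1,2$,
\[W_i=Y(H_i)\times_{Y(H_3)}Y(V\sm F)\]
is an open subset of $X(H_i\cup\Theta)$. By Lemma~\ref{lem:rigid}(b), exactly
one component $W_i^\circ$ of $W_i$ dominates $Y(H_i)$. Since $W_1$ is a base
change of $W_2$, the component $W_1^\circ$ dominates $W_2^\circ$. Now
$Y(V\sm O)$ is an irreducible open subset of $W_2$, and it dominates $Y(H_2)$
because $\Theta$ is rigid. So it is dense in $W_2^\circ$.

The closure $Z_j$ of $W_1^\circ$ is therefore a component of $X(V)$ which
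dominates both $Y(V\sm\Theta)$ and $Y(V\sm O)$. By its uniqueness, it is fixed
by $\phi$.

The generic fibre of $X(V)$ over $Y(V\sm\Theta)$ is defined by $e(\Theta)$
bilinear equations in a product of projective spaces. By B\'ezout's
inequality, at most $2^{e(\Theta)}$ components of $X(V)$ dominate
$Y(V\sm\Theta)$. Likewise at most $2^{e(\Theta')}$ dominate $Y(V\sm\Theta')$,
and $\tau^{-j}Z_j$ is one of them. So there are $j\ne j'$ with $Z_j=Z_{j'}$
and $\tau^{-j}Z_j=\tau^{-j'}Z_{j'}$. Since $n$ is prime, $Z_j$ is fixed by
$\tau$.

The rigid set $\Theta$ contains a cycle, and hence two blocks with a common
neighbour. At a general element of $Z_j$, which is regular on $N[\Theta]$, the
neighbours of these blocks span two distinct hyperplanes. So the vectors of
the points span $\K^k$, and Proposition~\ref{prop:LW} applies to the component
of \eqref{eq:sigma} corresponding to $Z_j$.
\end{proof}

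\section{Proof of Theorem \ref{main}}

By Proposition~\ref{prop:star} it is enough to prove $(*)$ for $n\ge n_0$.
This property is unchanged when $I$ is replaced by its image under an
invertible affine map of $\Z_n$. We fix an absolute constant $k_0$, large
enough for the estimates in Subsections~\ref{sub:near} and~\ref{sub:rest}, and
take $n_0>200^{k_0}$. The sets $\Theta$ and $\Theta'$ will have at most ten
vertices, so it suffices to find a fixed positive proportion of suitable $j$.

Call a biclique \emph{large} if its order is at least $k-1$ and both sides
have at least four vertices. We distinguish three cases.

\subsection{The case $k<k_0$}

By Dirichlet's approximation theorem, after an affine map we may regard $I$ as
a set of integers with
\[\{0,L\}\subseteq I\subseteq[0,L],\qquad L\le n/100,\qquad\gcd(I)=1 .\]
Let $a$ be its least positive element. Replacing $I$ by $L-I$ if necessary, we
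may assume that
\begin{equation}\label{eq:orient}
2a<L,\quad\text{and $I\sm\{0\}$ is not a progression with at least three terms.}
\end{equation}
This is clear for $k=3$. For $k\ge4$, the sets $I\sm\{0\}$ and $I\sm\{L\}$ are
not both progressions. If one of them is, we make it $I\sm\{L\}$, and then
$2a<L$. If neither is, we make the first gap of $I$ no longer than the last.

The blocks $0,\,a-L,\,-L$ and the points $0,\,a,\,a-L$ form a set $C$ with a
spanning hexagon. Let $\iota=\iota_{2a-2L}$ and $\Theta=C\cup\iota C$. The set
$\iota C$ consists of the blocks $a-L,\,2a-2L,\,a-2L$ and the points
$2a-L,\,a-L,\,2a-2L$. So it shares an edge with $C$ and does not contain the
block $0$. In both $C$ and $\Theta$ the largest block is $0$ and the largest
point is $a$. Hence the edge from the block $0$ to the point $L$ is an ear of
both.

The set $U$ of vertices with labels in $[5L,n-5L]$ avoids $N[\Theta]$, and it
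is connected. To see this, note that the point and the block with the same
label are adjacent, and that any difference of labels is a sum of steps from
$\pm I$. We stay inside the interval by taking positive steps in its lower
half and negative steps in its upper half, until the steps of one sign run
out. Moreover, a block $s\in[a+1,L]$ is joined to $U$ outside $N[\Theta]$,
through the point $s+L$, the block $s+L$, the point $s+2L$, and so on.

Let $O\subseteq U$ be connected. Consider a biclique as in the definition of
the weight of our ear, for $C$ or for $\Theta$, with point set $P$ and block
set $S$. Then
\[P\subseteq I\sm\{0,a\},\qquad S\subseteq(L-I)\cap[0,a].\]
Since $L-a>a$, both sides have at most $k-2$ elements. If the order were at
least $k$, both would have at least two. As $P-S\subseteq I\sm\{0\}$, we would
get $|P-S|=|P|+|S|-1=k-1$. For sets of integers this forces $P-S=I\sm\{0\}$ to
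be a progression, against \eqref{eq:orient}. So the weight is at most $k-1$.

For $j\in[0.45n,0.55n]$ both $\Theta+j$ and $\iota(\Theta+j)=\Theta-j$ lie in
$U$. Hence $\iota C$ is rigid, and $\Theta$ is strongly rigid, with respect to
each of them. Thus $(*)$ holds with $\Theta'=\Theta$.

\subsection{The case $k\ge k_0$, with a large biclique}\label{sub:near}

Let $P$ and $S$ be the sets of points and of blocks of a large biclique. Since
$P-S\subseteq I$, Result~\ref{res:add}(c) shows that each side is obtained
from a progression of difference $d$ by deleting at most two terms. Then $P-S$
lies in a progression $J$ of difference $d$ with $|J\sm I|\le4$ and
$|I\sm J|\le2$. We normalise $d=1$.

Any other large biclique, with corresponding $d'$ and $J'$, then has
$d'=\pm1$. Indeed, $J$ and $J'$ differ in at most $12$ elements, so
$|J\sm(J+md')|\le m+24$ for all $m\ge1$. Represent $d'$ by its least absolute
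residue. Taking $m=1$ gives $|d'|\le25$, and then $m=25$ gives $25|d'|\le49$.
So \emph{each side of a large biclique is an interval with at most two
elements deleted}.

Take the smallest subinterval of $J$ containing $I\cap J$, and enlarge it
successively to include any element of $I$ at distance at most $10$. After a
translation we get an interval $[0,L]$ with the following properties:
$0,L\in I$; at most $24$ of its elements are not in $I$; at most two elements
of $I$ lie outside it; and none of these lies in $[-10,-1]\cup[L+1,L+10]$.
Since $I$ is not a progression, after a reflection we may assume that
\begin{equation}\label{eq:orient2}
I\cap[1,L]\text{ is not a progression with $k-1$ terms.}
\end{equation}
Choose $\theta\in[L/3,2L/3]$ such that $I$ contains all integers within
distance $10$ of $\theta$ or of $L-\theta$. Let $\Theta$ be the biclique with
blocks $-2,-1,0$ and points $\theta-4,\dots,\theta-1$.

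Apart from at most six points and eight blocks, $N[\Theta]$ consists of points
in $[-2,L]$ and blocks in $[\theta-4-L,\theta-1]$. It does not contain the
blocks $\theta,\dots,\theta+3$. Let $s<s'$ be consecutive blocks of
$[\theta,0.6n]$ outside $N[\Theta]$, so that $s'\le s+9$. The interval
$[s',s+L]\cap[L+1,n-3]$ has at least $L/4$ elements, and all but at most $54$
of them are common neighbours of $s$ and $s'$ outside $N[\Theta]$. So all
these blocks lie in one component $F$ of $V\sm N[\Theta]$. For all but a
bounded number of $j\in[0.45n,0.55n]$, the sets $\Theta+j$ and $\Theta-j$
avoid $N[\Theta]$, and hence lie in $F$.

Let $\Theta_0=\Theta$, and let $\Theta_1$ be $\Theta$ without the block $0$.
For $i=0,1$, the edge from the block $-i$ to the point $L-i$ is an ear of
$\Theta_i$. Suppose that its weight with respect to $F$ is at least $k$, and
let $P$ and $S$ be the sides of a corresponding biclique. The set $P$ omits
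the four points of $\Theta$, which are neighbours of the block $-i$. The set
$S$ omits the blocks $\theta,\dots,\theta+3$, which are neighbours of the
point $L-i$. So both sides have at most $k-4$ elements, and the biclique is
large. Also, $P$ omits the three points after $L-i$, and $S$ omits the three
blocks before $-i$. Since each side is an interval with at most two elements
deleted,
\[P\subseteq[\theta,L-i],\qquad S\subseteq[-i,\theta-1].\]
Thus $P-S\subseteq I\cap[1,L]$, and so $|P-S|=|P|+|S|-1=k-1$. This contradicts
\eqref{eq:orient2}.

Hence $\Theta_1$ is rigid and $\Theta$ is strongly rigid with respect to
$\Theta\pm j$. Again $(*)$ holds with $\Theta'=\Theta$.

\subsection{The case $k\ge k_0$, with no large biclique}\label{sub:rest}

For two points or two blocks $v,w$, put $\rho(v,w)=|N(v)\sm N(w)|$. This is a
metric, and it depends only on the difference of the labels. Let $D_r$ be the
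set of differences with $\rho\le r$. From $\sum_d|I\cap(I+d)|=k^2$ we get
$|D_{k/2}|\le2k<n$. The sum of $\lfloor k/(2r)\rfloor$ copies of $D_r$ lies in
$D_{k/2}$, so Result~\ref{res:add}(a) gives
\begin{equation}\label{eq:ball}
|D_r|\le 9r\qquad(1\le r\le k/2).
\end{equation}
Call an edge \emph{marginal} if its ends can be named $v,w$ so that some $v'$
with $\rho(v,v')\le4$ is not adjacent to $w$. By \eqref{eq:ball} and
translation invariance, each vertex lies on at most $288$ marginal edges. Let
$\nu(\Theta)$ be the number of vertices with at least two neighbours in
$\Theta$.

\begin{lemma}\label{lem:ear}
Let $0<\varepsilon<1$, $m=\lceil37/\varepsilon\rceil$ and $k>2m^2$. Let
$\Theta$ and $O$ be apart. Suppose that $\Theta$ is $2$-connected, has at most
nine vertices, has no marginal edge, and satisfies
$\nu(\Theta)\le(2-\varepsilon)k$. Suppose also that $F=F(\Theta,O)$ has at
least $m$ points and $m$ blocks. Then $\Theta$ is rigid with respect to $O$,
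and it is strongly rigid if it is not a cycle.
\end{lemma}

\begin{proof}
The set $F$ has at most $n-k$ points and at most $n-k$ blocks. Applying
Result~\ref{res:add}(b) to both colour classes, we get
\[\sum_{w\in V}\min\{m,|N(w)\cap F|\}\ge m(|F|+2k-2m).\]
Only the vertices of $F$ and of $N(\Theta)\sm\Theta$ contribute. If every
vertex with exactly one neighbour in $\Theta$ had at most four neighbours in
$F$, the sum would be at most $m|F|+m(2-\varepsilon)k+36k$. This would give
$\varepsilon mk\le2m^2+36k$, which is false. So there is an ear $vz$ such that
$z$ has at least five neighbours in $F$.

Let $h\ge2$ be the degree of $v$ in $\Theta$. Consider a biclique of order
$\omega\ge k-1$ as in the definition of the weight. The side containing $v$
has at most $k-5$ vertices, so the other side has at least four. Since the
biclique is not large, the side containing $v$ has at most three vertices. So
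each of its vertices $v'$ satisfies $\rho(v,v')\le4$. As $\Theta$ has no
marginal edge, we can add the $h$ neighbours of $v$ in $\Theta$ to the
biclique. Then (G2) gives $\omega+h\le k+1$.

Thus the weight is at most $k-1$, and it is at most $k-2$ if $h\ge3$. If $h=2$
and $\Theta$ is not a cycle, then $\Theta\sm\{v\}$ has at least as many edges
as vertices, so it contains a cycle. The vertex set of this cycle satisfies
the hypotheses of the lemma, and hence it is rigid.
\end{proof}

It remains to find sets to which the lemma applies. Two cases occur.

\medskip\noindent$\bullet$ \emph{$k\le n/1000$.}
We first find a set $\Theta$ which is not a cycle and satisfies the conditions
on $\Theta$ in Lemma~\ref{lem:ear}, with $\varepsilon=1/15$.

Suppose that any two vertices have at most three common neighbours. Then no
edge is marginal. For distinct $a,b,c\in I$, the blocks $0,\,a-b,\,c-b$ and
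the points $a,\,c,\,a+c-b$ lie on a hexagon. Let $\Theta$ be the union of two
such hexagons with the same $a,c$ and different $b$. Then $|\Theta|\le9$ and
$\nu(\Theta)\le3\binom92$.

Otherwise we can find two points with $\rho\ge0.4k$ which are joined to four
common blocks by non-marginal edges. This is clear if $\rho\ge0.4k$ for all
nonzero differences. If some $d\ne0$ has $\rho<0.4k$, take the first multiple
of $d$ with $\rho\ge0.4k$, which exists since $D_{k/2}\ne\Z_n$. It has
$\rho<0.8k$, so there are more than $0.2k$ common blocks to choose from.

A point adjacent to exactly $0,1,2,3,4$ of the four blocks has at least two
neighbours in exactly $0,0,2,4,4$ of their triples, respectively. Hence for
some triple there are at most $4k/3$ such points. This triple and the two
points form a biclique $\Theta$ with
\[\nu(\Theta)\le4k/3+0.6k=(2-1/15)k.\]

In both situations $|N[\Theta]|\le9k$. So $\Theta+j$ meets $N[\Theta]$ for at
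most $81k$ values of $j$. Also, $N[\Theta]+j$ meets $N[\Theta]$ in more than
$k/2$ vertices for at most $162k$ values. For each of the remaining values, of
which there are more than $n/2$, both $F(\Theta,\Theta+j)$ and
$F(\Theta+j,\Theta)$ have at least $k/2$ points and $k/2$ blocks. By
Lemma~\ref{lem:ear}, $(*)$ holds with $\Theta'=\Theta$.

\medskip\noindent$\bullet$ \emph{$k>n/1000$.}
Let $\cP$ be the set of $12$-tuples of points $x_i,x_i'$ and blocks $s_i,s_i'$
($i=1,2,3$), with repetitions allowed, such that for all $i,l$
\[x_i\sim s_l,\qquad x_i'\sim s_l',\qquad x_i\not\sim s_l',\qquad
x_i'\not\sim s_l ,\]
where $\sim$ denotes adjacency. The mean value of $\rho$ is
$k(n-k)/n\ge n/2000$. So the number of analogous quadruples $(x,s,x',s')$ is
$\sum_{s,s'}\rho(s,s')^2\ge n^4/2000^2$. By Jensen's inequality, replacing one
variable by three independent copies turns a density $p$ into a density at
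least $p^3$. Doing this four times, we get
\[|\cP|\ge cn^{12},\qquad c=2000^{-162}.\]
Put $\eta=(c/18)^2$ and $\varepsilon=c\eta/20$, and let $m$ be as in
Lemma~\ref{lem:ear}.

Choose a tuple of $\cP$ uniformly at random. By \eqref{eq:ball}, for
$1\le r\le k/2$ each of the events $\rho(s_1,s_2)\le r$ and
$\rho(s_1',s_2')\le r$ has probability at most $9r/(cn)$. Taking $r=cn/18$, we
get
\[\mu:=\E\,\rho(s_1,s_2)\ge cn/36\ge ck/18 .\]
A polarity shows that $\E\,\rho(x_1,x_2)=\mu$ as well.

Let $\nu$ be the number of common neighbours of $x_1,x_2$, plus the number of
points adjacent to at least two of the entries $s_1,s_2,s_3$. Given the other
nine entries, $s_1,s_2,s_3$ are independent and identically distributed. Let
$p_y$ be the conditional probability that the point $y$ is adjacent to $s_1$.
Then $\sum_yp_y=k$ and $\E\sum_yp_y(1-p_y)=\mu$. Using the identity
$3p^2-2p^3=p+p(1-p)-2p(1-p)^2$ and the Cauchy--Schwarz inequality, we find
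\begin{align*}
\E\,\nu&=(k-\mu)+\E\sum_y(3p_y^2-2p_y^3)=2k-2\,\E\sum_yp_y(1-p_y)^2\\
&\le2k-2\mu^2/k\le(2-2\eta)k .
\end{align*}
By Markov's inequality, $\nu\le(2-\eta)k$ with probability at least $\eta/2$.
Moreover, $\rho(s_1',s_2')\le\varepsilon k$ with probability at most $\eta/4$.

Only $O(n^{11})$ tuples of $\cP$ have a repeated entry, or contain the ends of
a marginal edge, or have an entry which can take fewer than $m$ values when
the other eleven are fixed. So at least $c\eta n^{12}/8$ tuples of $\cP$ have
none of these defects and satisfy $\nu\le(2-\eta)k$ and
$\rho(s_1',s_2')>\varepsilon k$. Call them \emph{good}. For a good tuple, put
\[\Theta=\{x_1,x_2,s_1,s_2,s_3\},\qquad\Theta'=\{x_1',x_2',s_1',s_2'\}.\]
These sets are apart, and $\nu(\Theta),\nu(\Theta')\le(2-\varepsilon)k$. Allthe possible replacements of $x_1'$ and of $s_1'$ lie in $F(\Theta,\Theta')$,
and those of $x_1$ and of $s_1$ lie in $F(\Theta',\Theta)$. By
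Lemma~\ref{lem:ear}, $\Theta$ is strongly rigid with respect to $\Theta'$, and
$\Theta'$ is rigid with respect to $\Theta$.

Finally, translating the six primed entries divides all $12$-tuples into
$n^{11}$ classes. One class contains at least $c\eta n/8$ good tuples, and
this gives $(*)$.

\medskip
Thus $(*)$ holds in all three cases, which proves the first assertion of
Theorem~\ref{main}. The second follows from Result~\ref{res:mono}.\qed

\section*{Final remark}

The code $\cC_{\{0,1,3\}}$ with $n=7$ is an MRD-code for every odd $q$, so
Theorem~\ref{main} needs some lower bound on $n$. Our constant $n_0$ is
effective but very large, and we have not tried to optimise it or the bound on
$q$. The theorem leaves open the primes $n$ with $11\le n<n_0$, the composite
$n\ge10$, and the small values of $q$. For a given prime $n\ge53$, property
$(*)$ is a finite condition on $I$ which involves neither $q$ nor the
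characteristic.

\end{document}
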